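\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[On the even moments of Sudler products]{On the even moments of Sudler products for quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a quadratic irrational with convergent denominators $q_k$, and let $P_N(\alpha)=\prod_{r=1}^N 2|\sin \pi r\alpha|$. Aistleitner and Borda showed that $\sum_{N<q_k}P_N(\alpha)^c$ grows exponentially in $k$, and left the value of the rate open for all $\alpha$ and $c$. We determine it for every quadratic irrational and every positive even integer $c$. The rate is an algebraic number. More precisely, up to an error $\mathcal{O}(k)$ the moments satisfy a linear recurrence of order $c$ along the period of $\alpha$, with coefficients given by finite formulas in Stark--Shintani invariants of $\Q(\alpha)$. For the Golden Ratio we obtain the growth exponents of the second and fourth moments in closed form, and show that they are transcendental.
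\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

The Sudler products of a real number $\alpha$ are
\[
P_N(\alpha):=\prod_{r=1}^N 2|\sin \pi r\alpha|,\qquad N\gs 0 .
\]
Their study goes back to Erd\H os and Szekeres \cite{es} and Sudler \cite{sudler}. Lubinsky \cite{lub} proved that $\liminf_N P_N(\alpha)=0$ when $\alpha$ has unbounded partial quotients, while Grepstad, Kaltenb\"ock and Neum\"uller \cite{gkn} found a positive lower limit for the Golden Ratio $\phi=(1+\sqrt5)/2$. Aistleitner, Technau and Zafeiropoulos \cite{atz} located the transition among the numbers $[0;\overline{b}]$. Hauke \cite{hauke} proved that infinitely many partial quotients of size at least $7$ force the lower limit to vanish, and that $7$ is optimal; see also \cite{gh}. These thresholds are obtained by estimating certain limit functions numerically. This decides inequalities, but it does not give exact rates of growth.

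The rates in question were introduced by Aistleitner and Borda \cite[Theorem 1 and the transfer principle]{ab}. For every quadratic irrational $\alpha$ and every $c>0$, they proved that
\begin{equation}\label{Kc}
\sum_{0\ls N<q_k}P_N(\alpha)^c\asymp \exp\big(cK_c(\alpha)k\big)
\end{equation}
with a constant $K_c(\alpha)>0$. As $c\to\infty$, these constants tend to the growth rate of $\max_{N<q_k}P_N(\alpha)$. The number $2K_2(\alpha)$ is also the growth rate of the Kashaev invariant of the figure-eight knot along the convergents of $\alpha$, and experiments of Zagier \cite{zag} and of Bettin and Drappeau \cite{bd} suggest $2K_2(\phi)\approx1.1$. Aistleitner and Borda point out that they cannot evaluate $K_c(\alpha)$ for a single pair $(\alpha,c)$. We do this for all quadratic irrationals and all even integers $c=2m$.

\begin{thm}\label{main}
Let $\alpha=[a_0;a_1,\dots,a_v,\overline{a_{v+1},\dots,a_{v+\ell}}]$, let $m\gs1$ be an integer, and put
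\[
S_k:=\sum_{0\ls N<q_k}P_N(\alpha)^{2m}.
\]
There is a monic polynomial $\chi(X)=\sum_{j=0}^{2m}c_jX^j$ of degree $2m$ with real algebraic coefficients and the following properties.
\begin{enumerate}[(i)]
\item We have $\sum_{j=0}^{2m}c_jS_{k+j\ell}=\mathcal{O}(k)$. If $\ell$ is odd, the sum is $\mathcal{O}(1)$.
\item $\chi$ has a simple root $\lambda>1$ that exceeds the modulus of every other root, and $S_k/\lambda^{k/\ell}$ tends to a positive limit along each residue class of $k$ modulo $\ell$.
\end{enumerate}
In particular, $\exp K_{2m}(\alpha)=\lambda^{1/(2m\ell)}$ is an algebraic number.
\end{thm}

The polynomial $\chi$ is explicit. Let
\begin{equation}\label{data}
\beta:=[0;\overline{a_{v+1},\dots,a_{v+\ell}}],\qquad
\gamma:=\begin{pmatrix}0&1\\1&a_{v+1}\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_{v+\ell}\end{pmatrix},\qquad
\Lambda:=\Z+\Z\beta,
\end{equation}
and let $\eps>1$ be the larger eigenvalue of $\gamma$. Then $\gamma\beta=\beta$ and $\eps\Lambda=\Lambda$. When $n\ell$ is even, each element $x$ of the finite group
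\[
G_n:=(1-\eps^{-n})^{-1}\Lambda/\Lambda
\]
has a positive Stark--Shintani invariant $u_n(x)$. It is a special value of a finite product of double sine functions; the definition is recalled in \eqref{defu}.

\begin{thm}\label{formula}
The polynomial in Theorem \ref{main} can be chosen so that its roots $\lambda_1,\dots,\lambda_{2m}$ satisfy
\begin{equation}\label{power}
\sum_{i=1}^{2m}\lambda_i^n=\frac{\eps^{mn}}{1-\eps^{-n}}\sum_{x\in G_n}u_n(x)^{2m}
\end{equation}
for every $n\gs1$ such that $n\ell$ is even.
\end{thm}

The period need not be minimal, so we may always take $\ell$ even. Then \eqref{power} for $n=1,\dots,2m$ and Newton's identities determine $\chi$, and hence $K_{2m}(\alpha)$. For the first two even moments of the Golden Ratio, everything can be worked out by hand.

\begin{thm}\label{golden}
For $\alpha=\phi$ and $\ell=1$, Theorem \ref{main} holds with
\[
\chi(X)=\begin{cases}X^2-\phi X-\phi^3&\text{if }m=1,\\
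X^4-\phi^3X^3-\phi^7X^2+\phi^8X+\phi^{10}&\text{if }m=2.\end{cases}
\]
Thus
\[
\exp\big(2K_2(\phi)\big)=\frac{\phi}{2}\Big(1+\sqrt{1+4\phi}\Big)=3.020\ldots,\qquad \exp\big(4K_4(\phi)\big)=7.057\ldots
\]
In both cases $\sum_{N\ls Y}P_N(\phi)^{2m}\asymp Y^{\kappa_m}$ with a transcendental exponent, namely $\kappa_1=2.297\ldots$ and $\kappa_2=4.060\ldots$
\end{thm}

The invariants $u_n(x)$ were proved to be algebraic in a recent preprint of Radchenko and Wheeler \cite{rw}. We use their theorem only for the algebraicity assertions of Theorem \ref{main}. The rest needs only the functional equations of the quantum dilogarithm.

The closest earlier work comes from quantum modular forms. Garoufalidis and Zagier \cite{gz} embedded the Kashaev invariant of the figure-eight knot in a matrix-valued cocycle, which suggests a finite-dimensional structure for $m=1$. Garoufalidis, Radchenko and Wheeler \cite{grw} computed the traces, at real quadratic points, of the cocycles attached to one-dimensional state integrals. They obtain finite sums of the same kind as the right-hand side of \eqref{power}. Our contribution is to show that such sums govern the moments of Sudler products, for every $m$. The argument uses a transfer operator with positive weights in place of state integrals.

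Two further ideas are borrowed. The modularity of the $q$-Pochhammer symbol was applied to these products by Bettin and Drappeau \cite{bd}. The principle that the spectrum of a renormalization operator can be read off from the obstructions to a cohomological equation appears in the work of Giulietti and Liverani \cite{gl} and of Faure, Gou\"ezel and Lanneau \cite{fgl}.

\subsection{Directions for further research}
\begin{itemize}
\item We do not evaluate $K_c(\alpha)$ when $c$ is not an even integer. The proof of Proposition \ref{spectrum} depends on $|2\sin\pi x|^c$ being a trigonometric polynomial. Is $\exp K_1(\phi)$ algebraic?
\item Hauke \cite{hauke} asks for the exact exponents that govern the extreme values of $P_N(\alpha)$. Theorem \ref{formula} gives them only through the limit $m\to\infty$.
\item In both cases of Theorem \ref{golden}, the roots are permuted by $X\mapsto-\phi^{2m+1}/X$. We expect the symmetry $X\mapsto(-1)^\ell\eps^{2m+1}/X$ in general, but we do not prove it.
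\end{itemize}

\subsection{Structure of the paper}
Section \ref{prereq} collects the results that we quote. In Section \ref{sec1} we express $S_k$ exactly through the iterates of a transfer operator, show that all but at most $2m$ of its non-zero eigenvalues are explicit, and deduce Theorem \ref{main}. Theorems \ref{formula} and \ref{golden} are proved in Sections \ref{sec2} and \ref{sec3} by identifying the terms in the trace of this operator.

\section{Prerequisites}\label{prereq}

\subsection{Notation}
The integer $m\gs1$ is fixed, and implied constants may depend on $\alpha$ and $m$. We write $e(x)=e^{2\pi ix}$. As usual, $(x;q)_N=\prod_{j=0}^{N-1}(1-q^jx)$ for $N\gs0$ and $(x;q)_N=\prod_{j=N}^{-1}(1-q^jx)^{-1}$ for $N<0$. Put $W(x):=(2\sin\pi x)^{2m}$ and
\[
W_N(\alpha,x):=\prod_{j=1}^NW(x+j\alpha)\quad(N\gs0),\qquad
W_N(\alpha,x):=\prod_{j=N+1}^0W(x+j\alpha)^{-1}\quad(N<0).
\]
For real $x$ this equals $|(e(x+\alpha);e(\alpha))_N|^{2m}$. We have $W_N(\alpha,0)=P_N(\alpha)^{2m}$ for $N\gs0$, and
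\[
W_{N+N'}(\alpha,x)=W_N(\alpha,x)\,W_{N'}(\alpha,x+N\alpha).
\]

\subsection{Continued fractions}
Let $\alpha=[0;a_1,a_2,\dots]$ be irrational with convergents $p_k/q_k$. Put $\alpha_k:=[0;a_{k+1},a_{k+2},\dots]$ and $\theta_k=\theta_k(\alpha):=\prod_{0\ls i<k}(-\alpha_i)$. The standard identities read
\begin{equation}\label{cf}
\theta_k=p_{k-1}-q_{k-1}\alpha=\frac{(-1)^k}{q_{k-1}\alpha_k+q_k},\qquad
\theta_k\alpha_k=q_k\alpha-p_k,\qquad
\alpha=\frac{p_{k-1}\alpha_k+p_k}{q_{k-1}\alpha_k+q_k}.
\end{equation}
In particular, $\theta_k(\Z+\Z\alpha_k)=\Z+\Z\alpha$. We represent $\R/\Z$ by the interval $I(\alpha):=[\alpha-1,\alpha]$, and set
\[
I_-(\alpha):=[\alpha-1,0],\quad I_+(\alpha):=[0,\alpha],\quad t_-(\alpha):=\alpha,\quad t_+(\alpha):=\alpha-1.
\]
For $\sigma\in\{-,+\}$, the rotation by $\alpha$ sends $x\in I_\sigma(\alpha)$ to $x+t_\sigma(\alpha)\in I(\alpha)$. We call such a move a \emph{step}. For $k\gs1$ let
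\[
r_-=r_-(\alpha,k):=q_k,\qquad r_+=r_+(\alpha,k):=q_k+q_{k-1}.
\]
By \eqref{cf},
\begin{equation}\label{return}
\theta_k\,t_\sigma(\alpha_k)\equiv r_\sigma\alpha\pmod 1 .
\end{equation}

\begin{lem}\label{towers}
The arcs $\theta_kI_\sigma(\alpha_k)+j\alpha$, where $\sigma\in\{-,+\}$ and $0\ls j<r_\sigma$, cover $\R/\Z$ and have disjoint interiors. Each of them lies in $I_-(\alpha)$ or in $I_+(\alpha)$ modulo $1$, and those with $j\gs1$ do not contain $0$. Moreover, $\theta_kI(\alpha_k)\subseteq I(\alpha)$.
\end{lem}

\begin{proof}
Let $A_i$ be the interval between $0$ and $q_i\alpha-p_i$. It is classical that the arcs $A_{k-1}+j\alpha$ for $0\ls j<q_k$, together with $A_k+j\alpha$ for $0\ls j<q_{k-1}$, tile the circle. By \eqref{cf} we have $A_k=\theta_kI_+(\alpha_k)$, and $A_{k-1}$ splits modulo $1$ into $\theta_kI_-(\alpha_k)$ and $A_k+q_{k-1}\alpha$. This gives the first assertion. The arc indexed by $(\sigma,j)$ has the endpoints $j\alpha$ and $(j+r_{-\sigma})\alpha$. Since $r_+\gs2$, both $0$ and $\alpha$ are endpoints in the tiling, and the other assertions follow.
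\end{proof}

\subsection{The modular quantum dilogarithm}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $c>0$, and for $\tau$ in the upper half-plane, let
\[
\Phi_g(z;\tau):=\prod_{j\gs1}\frac{1-e(z+j\tau)}{1-e\big(\frac{z}{c\tau+d}+j\,g\tau\big)}.
\]
This is the function $\Phi_{g,1,1}$ of \cite{rw}. The following facts go back to Faddeev \cite{fad}. In this generality they can be found in \cite[Section 2.2]{rw}, following Garoufalidis, Kashaev and Zagier; see also Kopp \cite{kopp}. The value at $z=0$ is the transformation law of Dedekind's eta function.
\medskip

\noindent{\bf Theorem A.} The function $\Phi_g$ continues meromorphically to all $(z,\tau)$ with $c\tau+d\notin(-\infty,0]$. If $\tau$ is real and irrational with $c\tau+d>0$, then $\Phi_g(\cdot\,;\tau)$ is meromorphic and $|\Phi_g(0;\tau)|=(c\tau+d)^{-1/2}$. For all $N,k\in\Z$,
\[
\Phi_g(z+N\tau+k;\tau)\,\big(e(z+\tau);e(\tau)\big)_N
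=\Phi_g(z;\tau)\,\Big(e\big(\tfrac{z}{c\tau+d}+g\tau\big);e(g\tau)\Big)_{dN-ck}.
\]

Now let $\beta,\gamma,\Lambda,\eps$ be as in \eqref{data}, and define $\iota:\Lambda\to\Z$ by $\iota(N\beta+k):=N$. Suppose that $n\ell$ is even. Then $g=\gamma^n$ lies in $\mathrm{SL}_2(\Z)$ and has $c\beta+d=\eps^n$. For $x\in(1-\eps^{-n})^{-1}\Lambda$, put $j=\iota((1-\eps^{-n})x)$ and
\begin{equation}\label{defu}
u_n(x):=\begin{cases}\big|\Phi_{\gamma^n}(x;\beta)\,\big(e(\eps^{-n}x+\beta);e(\beta)\big)_j\big|&\text{if }x\notin\Lambda,\\[1mm]
\eps^{n/2}&\text{if }x\in\Lambda.\end{cases}
\end{equation}
If $(1-\eps^{-n})x=j\beta+k$, this is $|F^+_{\gamma^n}(-j,-k)|$ in the notation of \cite{rw}. The relation with Stark's invariants of ray classes is explained in \cite[Section 2.3]{rw} and \cite{kopp}.
\medskip

\noindent{\bf Theorem B} (Radchenko, Wheeler \cite[Theorems 1 and 2]{rw}).
\begin{enumerate}[(i)]
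\item The number $u_n(x)$ depends only on the class of $x$ in $G_n$, and $u_n(x)u_n(-x)=1$ for $x\notin\Lambda$.
\item All the numbers $u_n(x)$ are algebraic.
\end{enumerate}

\subsection{Transfer operators}
Let $I_-,I_+$ be compact real intervals, and let $U_\pm$ be their open complex $\delta$-neighbourhoods. Write $A(U)$ for the space of continuous functions on $\overline U$ that are holomorphic in $U$, with the supremum norm. Suppose that we are given finitely many affine contractions $h:I_\sigma\to I_\tau$, called \emph{branches}, each with a weight $g_h$ that is holomorphic near $\overline{U_\sigma}$. On $\cA:=A(U_-)\oplus A(U_+)$ define
\[
(Lf)_\sigma:=\sum_{\tau}\ \sum_{h:I_\sigma\to I_\tau}g_h\cdot(f_\tau\circ h).
\]
A branch is \emph{closed} if $\sigma=\tau$. It then has a unique fixed point $x_h\in I_\sigma$.
\medskip

\noindent{\bf Theorem C} (Ruelle \cite{ruelle}; for (ii) see \cite[Chapter 2]{pp}).
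\begin{enumerate}[(i)]
\item The operator $L$ is compact. Its non-zero eigenvalues, counted with algebraic multiplicity, are absolutely summable, and their sum is $\sum_{h\text{ closed}}g_h(x_h)/(1-h')$.
\item Suppose that the weights are positive on the real intervals, that the images of the branches tile $I_-$ and $I_+$, and that the $2\times2$ matrix counting the branches is primitive. Then there are $\rho>0$, a positive continuous function $H$ and a probability measure $\nu$ on $I_-\sqcup I_+$ such that $\rho^{-n}L^nf\to\nu(f)H$ uniformly on $I_-\sqcup I_+$ for every continuous $f$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec1}

We begin with an outline. Summing over the arcs of Lemma \ref{towers} turns a weighted sum along the rotation by $\alpha$ into one along the rotation by $\alpha_k$. Theorem A shows that the new weight is again $W$, up to an analytic coboundary. For a quadratic irrational this produces a single operator $L$ whose iterates give $S_k$. The operator acts in an explicit way on weighted coboundaries and on jumps. What remains is controlled by trigonometric polynomials modulo coboundaries, and this space has dimension at most $2m$. Finitely many traces then determine the remaining eigenvalues.

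\subsection{An exact renormalization}
In this subsection $\alpha\in(0,1)$ is any irrational, $k\gs1$, and we abbreviate $t_\sigma=t_\sigma(\alpha_k)$.

\begin{lem}\label{wlemma}
There is a unique function $w_k=w_k^\alpha$ that is holomorphic near $I(\alpha_k)$, is positive on $I(\alpha_k)$, and satisfies $w_k(0)=1$ and
\begin{equation}\label{cohom}
w_k(x)\,W_{r_\sigma}(\alpha,\theta_kx)=W(x+\alpha_k)\,w_k(x+t_\sigma),\qquad x\in I_\sigma(\alpha_k).
\end{equation}
It is given for real $x$ by
\begin{equation}\label{wformula}
w_k(x)=\left|\frac{\Phi_g(x;\alpha_k)}{\Phi_g(0;\alpha_k)}\right|^{2m},\qquad
g=\begin{pmatrix}(-1)^kp_{k-1}&(-1)^kp_k\\q_{k-1}&q_k\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
We have $g\in\mathrm{SL}_2(\Z)$. By \eqref{cf}, $g\alpha_k=(-1)^k\alpha$ and $1/(q_{k-1}\alpha_k+q_k)=(-1)^k\theta_k$. Since $|\Phi_g(x;\alpha_k)|^2$ is the restriction of $\Phi_g(z;\alpha_k)\overline{\Phi_g(\bar z;\alpha_k)}$ to the real line, \eqref{wformula} defines a meromorphic function. Theorem A, applied with the shifts $\alpha_k$ and $\alpha_k-1$, gives \eqref{cohom} as an identity of meromorphic functions.

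Let $x\in I_\sigma(\alpha_k)$ and $y=x+t_\sigma$. By Lemma \ref{towers}, the factors $W(\theta_kx+j\alpha)$ with $1\ls j<r_\sigma$ do not vanish. By \eqref{return}, the factor with $j=r_\sigma$ equals $W(\theta_ky)$, while $W(x+\alpha_k)=W(y)$. As $|y|<1$, these two vanish only at $y=0$, and there to the same order. Hence $w_k$ has the same order at $x$ and at $y$. Repeating this, a zero or pole in $I(\alpha_k)$ would produce infinitely many, which is impossible. So $w_k$ is holomorphic and positive on $I(\alpha_k)$.

The quotient of two solutions is continuous and invariant under steps. It is therefore constant, which proves uniqueness.
\end{proof}

Let $f=(f_-,f_+)$, where $f_\pm$ is holomorphic near $I_\pm(\alpha)$. We also regard $f$ as a $1$-periodic function on the real line, with possible jumps at $0$ and $\alpha$ modulo $1$. Define
\begin{equation}\label{defL}
(L_k^\alpha f)_\sigma(x):=w_k(x)\sum_{0\ls j<r_\sigma}W_j(\alpha,\theta_kx)\,f(\theta_kx+j\alpha)
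\end{equation}
in the interior of $I_\sigma(\alpha_k)$. By Lemma \ref{towers}, the term $(\sigma,j)$ comes from a branch $x\mapsto\theta_kx+j\alpha+\text{(integer)}$ that maps $I_\sigma(\alpha_k)$ into one of $I_\pm(\alpha)$. Its weight $w_k(x)W_j(\alpha,\theta_kx)$ is positive on the closed interval $I_\sigma(\alpha_k)$. In particular, $(L^\alpha_kf)_\sigma$ extends holomorphically to a neighbourhood of this interval. Since $r_-=q_k$,
\begin{equation}\label{SL}
(L_k^\alpha1)_-(0)=\sum_{0\ls N<q_k}P_N(\alpha)^{2m}.
\end{equation}

\begin{lem}\label{concat}
\begin{enumerate}[(i)]
\item Let $y\in I(\alpha_k)\setminus(\Z+\Z\alpha_k)$. Let $y=y_0,y_1,\dots$ be its orbit under steps, say $y_i\in I_{\sigma_i}(\alpha_k)$, and put $N_n=\sum_{i<n}r_{\sigma_i}$. Then
\[
\sum_{0\ls i<n}W_i(\alpha_k,y)\,(L_k^\alpha f)(y_i)=w_k(y)\sum_{0\ls N<N_n}W_N(\alpha,\theta_ky)\,f(\theta_ky+N\alpha).
\]
\item For $l\gs1$ we have $L^\alpha_{k+l}=L_l^{\alpha_k}L_k^\alpha$, and the two sides agree branch by branch.
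\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{return}, $\theta_ky_i\equiv\theta_ky+N_i\alpha\pmod1$. Induction with \eqref{cohom} gives
\begin{equation}\label{iterated}
W_i(\alpha_k,y)\,w_k(y_i)=w_k(y)\,W_{N_i}(\alpha,\theta_ky).
\end{equation}
So the $i$-th term on the left of (i) consists of the terms $N_i\ls N<N_{i+1}$ on the right.

For (ii), take $x\in I_\sigma(\alpha_{k+l})\setminus(\Z+\Z\alpha_{k+l})$, and put $y=\theta_l(\alpha_k)x$ and $n=r_\sigma(\alpha_k,l)$. Then $\theta_ky=\theta_{k+l}x$ and $y_n=\theta_l(\alpha_k)(x+t_\sigma(\alpha_{k+l}))$. Hence $N_n=r_\sigma(\alpha,k+l)$ by \eqref{return}. Multiply \eqref{iterated} for $i=n$ by $w_l^{\alpha_k}(x)$, and use \eqref{cohom} for $w_l^{\alpha_k}$. This shows that $w_l^{\alpha_k}(x)\,w_k^\alpha(\theta_l(\alpha_k)x)$ satisfies the equation that characterizes $w^\alpha_{k+l}(x)$, so the two functions are equal. Now multiply (i) by $w_l^{\alpha_k}(x)$.
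\end{proof}

\subsection{The spectrum of the renormalization operator}
Let $\alpha$ be as in Theorem \ref{main}. We may assume that $a_0=0$ and, after adding one period to the preperiod, that $v\gs1$. From now on, $I$, $I_\pm$ and $t_\pm$ refer to $\beta$, and we write
\[
L:=L_\ell^\beta,\qquad w:=w_\ell^\beta,\qquad s:=(-1)^\ell,\qquad\theta:=\theta_\ell(\beta)=s/\eps,\qquad f_0:=L_v^\alpha1 .
\]
By \eqref{SL} and Lemma \ref{concat}, we have $L^n=L^\beta_{n\ell}$ and
\begin{equation}\label{Siter}
S_{v+n\ell+i}=(L_i^\beta L^nf_0)_-(0),\qquad n\gs0,\quad1\ls i\ls\ell .
\end{equation}

Let $U_\pm$, $U$ and $\Delta$ be the complex $\delta$-neighbourhoods of $I_\pm$, $I$ and $\{0\}$, and put
\[
\cA=A(U_-)\oplus A(U_+),\qquad\cB:=A(U),\qquad\cD:=A(\Delta).
\]
Choose $\delta$ so small that $f_0\in\cA$ and that $w$ is holomorphic and zero-free near $\overline U$. Then Theorem C applies to $L$ and its powers. The matrix counting the branches is primitive, because every sufficiently long orbit segment of the rotation meets both $I_-$ and $I_+$.

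\begin{prop}\label{spectrum}
There are complex numbers $\lambda_1,\dots,\lambda_{2m}$ such that the non-zero eigenvalues of $L$ on $\cA$, with algebraic multiplicity, are the non-zero entries of the list
\[
\lambda_1,\dots,\lambda_{2m},\qquad1,\theta,\theta^2,\dots,\qquad s,s\theta,s\theta^2,\dots
\]
\end{prop}

The two geometric progressions come from three auxiliary operators. Define $M$ on $\cB$ and on $\cD$, and define $C:\cB\to\cA$, by
\[
(M\psi)(x):=w(x)\psi(\theta x),\qquad(C\psi)_\sigma(x):=W(x+\beta)\,\psi(x+t_\sigma)-\psi(x).
\]
The jumps of $f\in\cA$ at the points $0$ and $\beta$ of the circle are
\[
(J_0f)(z):=f_+(z)-f_-(z),\qquad(J_1f)(z):=f_-(\beta-1+z)-f_+(\beta+z).
\]
We define $J:\cA\to\cD$ by $(Jf)(z):=(J_0f)(z)+W(z+\beta)(J_1f)(z)$. All these operators are bounded.

\begin{lem}\label{complex}
For $\psi$ holomorphic near $I$ and for $f\in\cA$, we have
\[
JC\psi=0,\qquad LC\psi=CM\psi,\qquad JLf=sMJf .
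\]
Moreover, $C$ is injective.
\end{lem}

\begin{proof}
Put $E(z)=\psi(\beta+z)-\psi(\beta-1+z)$. Directly from the definitions,
\begin{equation}\label{jumpC}
J_0C\psi=-W(z+\beta)E(z),\qquad J_1C\psi=E(z).
\end{equation}
Thus $JC\psi=0$. For $f=C\psi$, the sum in \eqref{defL} telescopes to
\[
W_{r_\sigma}(\beta,\theta x)\,\psi(\theta(x+t_\sigma))-\psi(\theta x).
\]
Multiplying by $w(x)$ and using \eqref{cohom} gives $LC\psi=CM\psi$.

For the third identity, write $J=B_+-B_-$, where
\[
(B_\sigma f)(z):=f_\sigma(z)+W(z+\beta)f_{-\sigma}(z+t_\sigma).
\]
Let $z\notin\Lambda$ be a small real number of sign $\sigma$. Then $z\in I_\sigma$ and $z+t_\sigma\in I_{-\sigma}$, so Lemma \ref{concat}(i) with $n=2$ gives
\[
(B_\sigma Lf)(z)=w(z)\sum_{0\ls N<r_-+r_+}W_N(\beta,\theta z)\,f(\theta z+N\beta).
\]
The terms $N=0,1$ of the sum add up to $(B_{s\sigma}f)(\theta z)$. For $N\gs2$, the function $f$ has no jump at $N\beta$. So the remaining terms form a function $R(z)$ that is holomorphic at $0$ and does not depend on $\sigma$. By the identity theorem, $B_\sigma Lf=MB_{s\sigma}f+wR$ near $0$. Subtracting the two cases gives $JLf=sMJf$.

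Finally, if $C\psi=0$, then $\psi(x)=W(x+\beta)\psi(x+t_\sigma)$ on $I_\sigma$. Since $W(0)=0$, the function $\psi$ vanishes successively at the points of $I$ congruent to $-\beta,-2\beta,\dots$ Hence $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spectrum}]
The product $\Omega(x)=\prod_{i\gs0}w(\theta^ix)$ converges to a zero-free element of $\cB$, and $M(\Omega\psi)(x)=\Omega(x)\psi(\theta x)$. Taylor expansion at $0$ now gives the spectrum of the compact operator $M$, on $\cB$ as well as on $\cD$. Its non-zero eigenvalues are the numbers $\theta^j$, $j\gs0$, and they are simple. The spectral projection for $\theta^j$ sends $\Omega\psi$ to $\Omega$ times the $j$-th Taylor term of $\psi$.

Let $Z$ be a finite set of non-zero complex numbers. Let $\Pi$, $\Pi'$ and $\Pi''$ be the spectral projections belonging to $Z$ for $L$ on $\cA$, for $M$ on $\cB$, and for $sM$ on $\cD$. They have finite rank, and Lemma \ref{complex} gives $\Pi C=C\Pi'$ and $J\Pi=\Pi''J$.

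If $f_-=0$ and $f_+(x)=x^j(x-\beta)^{j+1}$, then $Jf$ vanishes at $0$ to order exactly $j$. So $Jf$ has a non-zero spectral projection for the eigenvalue $s\theta^j$. It follows that $J$ maps $\Pi\cA$ onto $\Pi''\cD$. Let $V$ be the kernel of $J$ on $\Pi\cA$. Then $V$ contains $C\Pi'\cB$, and $C$ is injective. Therefore
\begin{equation}\label{dim}
\dim\Pi\cA-\dim\Pi'\cB-\dim\Pi''\cD=\dim\big(V/C\Pi'\cB\big)\gs0 .
\end{equation}
It remains to show that this dimension is at most $2m$ for every $Z$.

Let $f\in V$ and $g=J_1f$. For $\beta-1<\operatorname{Re}x<\beta$, define
\[
\psi(x):=\frac1{2i}\int_{-i\delta/2}^{i\delta/2}g(\zeta)\cot\pi(\zeta+\beta-x)\,d\zeta .
\]
By deforming the contour, $\psi$ extends holomorphically across both endpoints of $I$. The kernel is $1$-periodic in $x$, so the residue theorem gives $\psi(\beta+z)-\psi(\beta-1+z)=g(z)$ near $0$. By \eqref{jumpC}, the function $F:=f-C\psi$ has $J_1F=0$. As $JF=0$, also $J_0F=0$. Hence $F$ is a $1$-periodic function that is holomorphic near the real line, and its Fourier series converges uniformly on some strip.

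The neighbourhoods obtained here may be smaller than $U$ and $U_\pm$. However, the branches of $L^n$ contract by $|\theta|^n$. So for large $n$ we have $M^n\psi\in\cB$, and $L^nF$ lies in the closure in $\cA$ of $L^n\cT$, where $\cT$ is the space of trigonometric polynomials. Choose one $n$ that works for all $f$ in a basis of $V$. Since $L^nf=CM^n\psi+L^nF$, since $L$ is invertible on $V$, and since $\Pi$ has finite rank, we obtain
\[
V=\Pi L^nV\subseteq C\Pi'\cB+\Pi L^n\cT .
\]

Now $W$ is a trigonometric polynomial with extreme frequencies $\pm m$. So the image of $e(kx)$ under $C$, which is $\big(e(k\beta)W(x+\beta)-1\big)e(kx)$, has extreme frequencies exactly $k\pm m$. Eliminating the highest and lowest frequencies one at a time gives $\cT=C\cT+\cT_0$, where $\cT_0$ is spanned by the $2m$ functions $e(kx)$ with $-m<k\ls m$. Since $\Pi L^nC\cT\subseteq C\Pi'\cB$, we conclude that $V\subseteq C\Pi'\cB+\Pi L^n\cT_0$. Thus \eqref{dim} is at most $2m$.
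\end{proof}

\subsection{Traces}
The branches of $L^n=L^\beta_{n\ell}$ are indexed by the pairs $(\sigma,j)$ with $0\ls j<r_\sigma(\beta,n\ell)$, and all of them have derivative $\theta^n$. Call a branch \emph{trivial} if $j=0$. The \emph{value} of a closed branch is its weight at its fixed point. Let $T_n$ be the sum of the values of the non-trivial closed branches of $L^n$.

The two trivial branches $x\mapsto\theta^nx$ are closed exactly when $s^n=1$, and then each has value $1$. So they contribute $(1+s^n)/(1-\theta^n)$ to the sum in Theorem C(i). This is also the sum of the $n$-th powers of the two progressions in Proposition \ref{spectrum}. Hence
\begin{equation}\label{trace}
\sum_{i=1}^{2m}\lambda_i^n=\frac{T_n}{1-\theta^n},\qquad n\gs1 .
\end{equation}

\begin{lem}\label{values}
Let $n\ell$ be even, and let $x$ be the fixed point of a closed branch $(\sigma,j)$ of $L^n$. Then $(1-\eps^{-n})x\in\Lambda$ and $\iota((1-\eps^{-n})x)=j$. The value of the branch is
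\[
\begin{cases}\eps^{mn}u_n(x)^{2m}&\text{if }x\notin\Lambda,\text{ or if }x\in\Lambda\text{ and }\iota(x)<0,\\
1&\text{if }x\in\Lambda\text{ and }\iota(x)\gs0.\end{cases}
\]
\end{lem}

\begin{proof}
Put $\vartheta=\theta^n=\eps^{-n}$ and $\omega=w^\beta_{n\ell}$. The first assertion restates the congruence $x\equiv\vartheta x+j\beta\pmod1$. The value of the branch is $\omega(x)W_j(\beta,\vartheta x)$. By \eqref{wformula} and Theorem A, $\omega(x)=\eps^{mn}|\Phi_{\gamma^n}(x;\beta)|^{2m}$. For $x\notin\Lambda$, the claim is therefore the definition \eqref{defu}.

Let $x\in\Lambda$ and $N=\iota(x)$, so that $\iota(\vartheta x)=N-j$. By \eqref{cf}, the index on the right-hand side of Theorem A for the shift $x$ is $\iota(\vartheta x)$. Thus $\omega(x+z)W_N(\beta,z)=\omega(z)W_{N-j}(\beta,\vartheta z)$, and hence
\[
\omega(x+z)\,W_j(\beta,\vartheta x+\vartheta z)=\omega(z)\,\frac{W_N(\beta,\vartheta z)}{W_N(\beta,z)} .
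\]
Let $z\to0$. If $N\gs0$, the right-hand side tends to $1$. If $N<0$, then $W_N(\beta,\cdot)$ has a pole of order $2m$ at $0$, and the limit is $\eps^{2mn}=\eps^{mn}u_n(x)^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi(X):=\prod_{i=1}^{2m}(X-\lambda_i)$. By \eqref{trace}, all power sums of the $\lambda_i$ are real, so $\chi$ has real coefficients. By Lemma \ref{values} and Theorem B(ii), the power sums with even $n$ are algebraic. Newton's identities show that the $\lambda_i^2$ are algebraic, and hence so are the coefficients of $\chi$.

(i) Let $\Pi$ be the spectral projection of $L$ for the eigenvalues of modulus at least $1$. On the kernel of $\Pi$, the powers of $L$ decay exponentially. By Proposition \ref{spectrum} and the Cayley--Hamilton theorem, $(L-1)(L-s)\chi(L)\Pi=0$. Hence $\|L^n\chi(L)f_0\|$ is $\mathcal{O}(n)$ if $s=1$, and $\mathcal{O}(1)$ if $s=-1$. The functionals $f\mapsto(L_i^\beta f)_-(0)$ are bounded, so (i) follows from \eqref{Siter}.

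(ii) Let $\rho$, $H$ and $\nu$ be as in Theorem C(ii). The function $f_0$ is positive, so \eqref{Siter} gives
\[
\lim_{n\to\infty}\rho^{-n}S_{v+n\ell+i}=\nu(f_0)\,(L_i^\beta H)_-(0)>0 .
\]
Comparison with \eqref{Kc} shows that $\rho=\exp(2m\ell K_{2m}(\alpha))>1$.

An element of $\cA$ is determined by its values on the real intervals. So the convergence in Theorem C(ii) shows that $\rho$ has algebraic multiplicity at most one on $\cA$, and that every other eigenvalue has modulus less than $\rho$. Since $\|L^n1\|\gg\rho^n$ and $L$ is compact, $\rho$ is indeed an eigenvalue. As $\rho>1$, it is one of the $\lambda_i$, and (ii) holds with $\lambda=\rho$.
\end{proof}

\section{Proof of Theorem \ref{formula}}\label{sec2}

Let $n\ell$ be even, and write $\vartheta=\eps^{-n}$ and $r_\sigma=r_\sigma(\beta,n\ell)$. In view of \eqref{trace} and Lemma \ref{values}, we have to match the non-trivial closed branches with the elements of $G_n$. We first count the closed branches.

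\begin{lem}\label{count}
For every $k\gs1$, the operator $L^k$ has $\eps^k+\theta^k$ closed branches.
\end{lem}

\begin{proof}
Let $A_{\sigma\tau}$ be the number of branches of $L$ from $I_\sigma$ to $I_\tau$. By Lemma \ref{towers}, $\sum_\sigma A_{\sigma\tau}|I_\sigma|=\eps|I_\tau|$. So the quadratic irrational $\eps$ is an eigenvalue of the integer matrix $A$, and the other eigenvalue is its conjugate $\theta$. The number of closed branches of $L^k$ is the trace of $A^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By \eqref{return},
\begin{equation}\label{stepindex}
\iota\big((1-\vartheta)t_\sigma\big)=1-r_\sigma\ls0 .
\end{equation}
Let $x$ be the fixed point of a closed branch $(\sigma,j)$ with $1\ls j<r_\sigma$, and recall that $j=\iota((1-\vartheta)x)$.

Suppose that $x\in\Lambda$ and $\iota(x)\gs0$. Then $x$ can be reached from $0$ in $\iota(x)$ steps, and \eqref{stepindex} gives $j\ls0$, a contradiction. By Lemma \ref{values}, the branch therefore has the value $\eps^{mn}u_n(x)^{2m}$. It also follows that $x\notin\{0,\beta,\beta-1\}$. So $x$ lies in the interior of $I_\sigma$, and it determines $(\sigma,j)$.

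Let $x'$ be the fixed point of a non-trivial closed branch $(\sigma',j')$, and suppose that $x'-x\in\Lambda$. By symmetry we may assume that $N:=\iota(x'-x)\gs0$. Then $x'$ is reached from $x$ in $N$ steps. If $N\gs1$, the first of them adds $t_\sigma$, and \eqref{stepindex} gives
\[
j'\ls j+1-r_\sigma\ls0,
\]
a contradiction. Hence $N=0$ and $x'=x$.

Thus distinct non-trivial closed branches give distinct classes in $G_n$. By Lemma \ref{count}, there are $\eps^n+\eps^{-n}-2$ such branches. This is the absolute value of the norm of $1-\eps^{-n}$, which is $|G_n|$. So every class occurs exactly once, and $T_n=\eps^{mn}\sum_{x\in G_n}u_n(x)^{2m}$. Now \eqref{power} follows from \eqref{trace}.
\end{proof}

\section{Proof of Theorem \ref{golden}}\label{sec3}

Here $\ell=1$, $\eps=\phi$, $\theta=-1/\phi$ and $\Lambda=\Z[\phi]$. Every invariant $u_n(x)$ with $x\notin\Lambda$ that we need turns out to be $1$ by symmetry.

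\begin{lem}\label{smalltraces}
For every $m\gs1$,
\[
T_1=\phi^{2m},\qquad T_2=\phi^{4m},\qquad T_3=\phi^{6m}+3\phi^{3m},\qquad T_4=\phi^{8m}+4\phi^{4m}.
\]
\end{lem}

\begin{proof}
A closed branch of $L^n$ is a closed path of $n$ branches of $L$. Its value is the product of their weights along the corresponding periodic orbit. So the value is invariant under cyclic shifts of the path, and it is squared when the path is traversed twice. By Lemma \ref{count}, the numbers of closed branches for $n=1,2,3,4$ are $1,3,4,7$.

The group $G_2$ is trivial. By Section \ref{sec2}, the only non-trivial closed branch of $L^2$ has its fixed point in $\Lambda$ and has the value $\phi^{4m}$. It is the square of the only closed branch $h$ of $L$. Hence $h^n$ has its fixed point in $\Lambda$ and has the value $\phi^{2mn}$. This gives $T_1$ and $T_2$.

Let $x$ be the fixed point of one of the three closed branches of $L^3$ other than $h^3$. The square of this branch is a non-trivial closed branch of $L^6$ different from $h^6$, so $x\notin\Lambda$ by Section \ref{sec2}. Since $1-\theta^3=2/\phi$, we have $2x\in\Lambda$. Theorem B(i) now gives $u_6(x)=u_6(-x)=1$. So the square has the value $\phi^{6m}$, and the branch itself has the value $\phi^{3m}$. This gives $T_3$.

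The closed branches of $L^4$ are the two trivial ones, $h^4$, and four others. These four have least period $4$, so they are cyclic shifts of one another and have equal values. They correspond to the non-zero elements of $G_4$. Hence $u_4$ is constant on these elements, and the constant is $1$ by Theorem B(i). This gives $T_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golden}]
For $n=1,2,3,4$, the numbers $1-\theta^n$ are $\phi$, $1/\phi$, $2/\phi$ and $\sqrt5/\phi^2$. We insert these and Lemma \ref{smalltraces} in \eqref{trace}.

For $m=1$, the first two power sums of the roots are $\phi$ and $\phi^5$. The elementary symmetric functions are therefore $\phi$ and $-\phi^3$. For $m=2$, the first four power sums are
\[
\phi^3,\qquad\phi^9,\qquad4\phi^9,\qquad(11\phi+5)\phi^{10}.
\]
Newton's identities give the elementary symmetric functions $\phi^3$, $-\phi^7$, $-\phi^8$ and $\phi^{10}$. This proves both formulas for $\chi$.

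Since $q_k\asymp\phi^k$, Theorem \ref{main}(ii) and monotonicity give $\sum_{N\ls Y}P_N(\phi)^{2m}\asymp Y^{\kappa_m}$ with $\kappa_m=\log\lambda/\log\phi$. By the Gelfond--Schneider theorem, $\kappa_m$ is rational or transcendental. Suppose that it is rational. Then a power of $\lambda$ lies in $\Q(\phi)$, so all conjugates of $\lambda$ over $\Q(\phi)$ have the same modulus. They are roots of $\chi$, and Theorem \ref{main}(ii) forces $\lambda\in\Q(\phi)$.

For $m=1$, this makes $1+4\phi$ a square in $\Q(\phi)$, although its norm is $-11$. For $m=2$, the number $y=\lambda-\phi^5/\lambda$ satisfies $y^2-\phi^3y-\phi^4=0$. So $\phi^2+4$ would be a square in $\Q(\phi)$, although its norm is $29$. Hence $\kappa_1$ and $\kappa_2$ are transcendental.
\end{proof}

\end{document}
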